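# A Stone–von Neumann Theorem for Spaces of Connections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a connected Lie group and $P\to M$ a principal $G$-bundle, with $\dim M\ge 2$. We study representations of holonomies along curves together with electric fluxes through surfaces. We require the fluxes to be self-adjoint operators, but we assume no diffeomorphism invariance. We prove that such representations exist only when $G$ is compact, so there are none for $\mathrm{SL}(2,\mathbb C)$. For compact $G$, a trivial bundle and analytic curves, every cyclic representation is a tensor product: one factor carries the holonomies along countably many curves, and the other is $L^2$ of the uniform measure on all remaining holonomies. For smooth curves, the uniform measure of Baez and Sawin is the only homogeneous generalized measure compatible with fluxes. No such representation is separable, and none has a generator for a flow of diffeomorphisms.

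## 1 Introduction

In quantum mechanics on $\mathbb R^n$ there is no real choice of measure. Once we ask for self-adjoint momenta that translate the coordinates, the Stone–von Neumann theorem forces the Hilbert space to be $L^2(\mathbb R^n)$, up to multiplicity. For linear fields the theorem fails badly, and selecting a measure becomes a central problem. We show here that for gauge fields described by holonomies and fluxes, most of the theorem survives.

Let $\mathcal A$ be the space of smooth connections on a principal $G$-bundle $P\to M$, and write $h_c(A)$ for the holonomy of $A$ along a curve $c$. For compact $G$, a 'cylinder function' is a continuous function of finitely many holonomies. These functions generate a C\*-algebra $\mathrm{Fun}(\mathcal A)$, whose bounded linear functionals are called 'generalized measures' [AI]. The basic example is the uniform measure $\nu$, built from Haar measure on $G$. It is due to Ashtekar, Lewandowski and Baez for analytic curves [AL, B], and to Baez and Sawin for piecewise smoothly immersed curves [BS]. It was proposed as a replacement for Lebesgue measure on $\mathcal A$, and its $L^2$ space is the kinematical Hilbert space of loop quantum gravity.

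The momenta of this theory are the fluxes of the electric field through surfaces. Each generates a translation of $\mathcal A$ by a 1-form concentrated on the surface. So one can ask whether the existence of these momenta forces the measure $\nu$, as it forces Lebesgue measure on $\mathbb R^n$.

The strongest answers so far are the uniqueness theorems of Lewandowski, Okołów, Sahlmann and Thiemann [LOST] and of Fleischhack [F2]. Both assume a cyclic vector invariant under a large group of diffeomorphisms. A state describing flat space would have only Euclidean symmetry, so these theorems leave room for quite different representations. One could hope for a separable one, for one resembling Fock space, or for one in which the diffeomorphism constraint is an operator. One could also hope to treat $\mathrm{SL}(2,\mathbb C)$, the gauge group of Lorentzian gravity, which has resisted several attempts [FL, O].

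Two earlier results point the other way. Sahlmann [S] showed that certain measures for $G=\mathrm U(1)$, including the Fock-like measures of Varadarajan [V], do not support fluxes. Lanéry and Thiemann [LaT] showed that for $G=\mathbb R$ no state gives finite variance to every holonomy and flux.

We settle these questions with no invariance assumption. First, holonomies and fluxes can be represented together only if $G$ is compact (Theorem 1). Second, in the smooth context, the expectation of a cylinder function in any vector state equals its uniform integral after all but countably many displacements along a transverse flow (Theorem 2). Third, in the analytic context, every cyclic representation has the form
$$\mathcal H\cong L^2(\overline{\mathcal A}_{\Gamma^c},\nu)\otimes\mathcal K$$
for a countable set $\Gamma$ of curves (Theorem 3). The holonomies along all other curves act by multiplication on the first factor. If the state is homogeneous, for instance translation-invariant on $\mathbb R^3$, then $\Gamma$ is empty. Thus the uniform measure is imposed by the commutation relations themselves, apart from countably many curves.

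The mechanism is simple. Slide the edge of a surface across a row of curves. The flux through the surface with edge at $s$ acts on the curve at $r$ when $r<s$, and commutes with it when $r>s$. By Grothendieck's double limit principle [G], weak limits of operators cannot remember such an ordering. Since there are uncountably many $s$, infinitely many of these fluxes are uniformly small on a given vector, and this keeps the weak limits from vanishing. Uncountability also drives the argument of [LaT], which is the closest precedent for ours and is close to the case $G=\mathbb R$ of Theorem 1.

Section 2 makes this precise and treats noncompact groups. Section 3 combines it with the webs of [BS]. Section 4 proves the Stone–von Neumann theorem, which needs a further argument because nonabelian fluxes do not commute. Section 5 shows that for semisimple $G$ the results persist if, as in [LOST], smearing functions must vanish near the edges of surfaces.

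Two hypotheses should be kept in mind. The exponentiated fluxes must be continuous in their parameter, which excludes the representation of Dittrich and Geiller [DG]. Holonomies must be $G$-valued observables, which excludes holomorphic representations where they are not normal operators.

## 2 Fluxes

Throughout, $M$ is a connected manifold of dimension $d\ge2$ and $G$ is a connected Lie group with Lie algebra $\mathfrak g$. Given a unit vector $\psi$ in a Hilbert space $\mathcal H$, we write $\omega(B)=\langle\psi,B\psi\rangle$.

Choose local coordinates $(y,z)=(y_1,\dots,y_{d-1},z)$ and a local trivialization of $P$. A *plaque* is a closed coordinate box $D$ in a hyperplane $z=\text{const}$. A finite family of curves is *transverse* to $D$ if it meets $D$ in finitely many points, none on the edge of $D$, and no one-sided tangent at these points lies in the hyperplane. After cutting and reversing curves, each one either misses $D$ or meets it only at its initial point.

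For $X\in\mathfrak g$, the *flux* $\theta(D,X)$ fixes the holonomies of curves of the first kind. On curves of the second kind it is the substitution
$$h_c\mapsto h_c\,e^{\pm X},$$
with the plus sign if $c$ leaves $D$ upward. So it inserts $e^{2X}$ in a curve crossing $D$ upward.

If $F$ is a function of these holonomies, then $(\theta(D,X)F)(A)=\lim_n F(A+a_n)$ for smooth 1-forms $a_n$ concentrating on $D$. Hence $\theta(D,X)F$ depends only on the function $F$, and has the same sup norm.

All our results rest on the following fact about operators.

**Proposition 1.** *Let $Z\subset\mathbb R$ be uncountable. For $r\in Z$, $t>0$ and $\alpha$ in a finite set, let $V^\alpha_r(t)$ be a unitary operator, with $V_r^\alpha(t)\to1$ strongly as $t\to0$. Given a unit v$\psi$ and $\epsilon>0$, there are $s<s'$ in $Z$, with a point of $Z$ strictly between them, having the following property. If for some $\alpha$ the contractions $F(u)$, $u\ge0$, satisfy*
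$$V^\alpha_r(t)\,F(u)\,V^\alpha_r(t)^*=\begin{cases}F(u)& r\le s,\\ F(u+t)& r\ge s',\end{cases}\tag{1}$$
*then $|\omega(F(1))-\omega(F(0))|\le\epsilon$.*

*Proof.* There is an integer $m\ge1$ such that uncountably many $r\in Z$ satisfy
$$\|V_r^\alpha(1/m)\psi-\psi\|\le\epsilon/3\quad\text{for all }\alpha.$$
Among these choose $s_1<s_2<\cdots$, with points of $Z$ between consecutive terms.

Suppose no pair $(s_i,s_{i+1})$ works. Then one $\alpha$ is responsible for infinitely many $i$. For these $i$, let $F_i(u)$ be a family satisfying (1) and violating the conclusion. Put $V_j=V^\alpha_{s_j}(1/m)$. Along a free ultrafilter containing this set of indices, take weak operator limits $F_i(u)\to F(u)$ and $V_j\to V$.

For $j\le i$ we have $V_jF_i(u)=F_i(u)V_j$. Multiplication is weakly continuous in each variable separately, so taking the limit first in $i$ and then in $j$ gives
$$VF(u)=F(u)V.$$
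For $j>i$ we have $V_jF_i(u)=F_i(u+1/m)V_j$. Taking the limits in the opposite order gives
$$VF(u)=F(u+1/m)V.$$
Thus $F(u+1/m)V=F(u)V$ for all $u$, and so $(F(1)-F(0))V=0$. Since $\|V\psi-\psi\|\le\epsilon/3$, it follows that $\|(F(1)-F(0))\psi\|\le2\epsilon/3$. But $|\omega(F(1)-F(0))|\ge\epsilon$ by the choice of the $F_i$. ∎

Now let $V_s(t)$ be a single such family of unitaries, with $s$ ranging over an open interval. We say that $F(u)$ is *located at* $r$ if conjugation by $V_s(t)$ fixes $F(u)$ when $s<r$ and sends it to $F(u+t)$ when $s>r$.

**Corollary 1.** *For $r$ in a subset of the interval, let $F_r(u)$ be contractions located at $r$. For each $\epsilon>0$, the set of $r$ with $|\omega(F_r(1))-\omega(F_r(0))|>\epsilon$ has countable closure. In particular $\omega(F_r(1))=\omega(F_r(0))$ for all but countably many $r$.*

*Proof.* Otherwise apply Proposition 1 with $Z$ the closure of this set in the interval. Then $(s,s')$ contains a point $r$ of the set itself, and $F_r$ satisfies (1). ∎

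For the first application, let $c_r$, $0<r<1$, be a short vertical segment running upward from $y=(r,0,\dots,0)$, $z=0$. For $0<s<1$ let
$$D_s=\{z=0,\ -1\le y_1\le s,\ |y_j|\le1\text{ for }j>1\}.$$
To represent $h_{c_r}$ as an observable is to give a projection-valued measure on $G$, or equivalently a nondegenerate representation $\pi_r$ of $C_0(G)$.

**Theorem 1.** *Suppose the holonomies $h_{c_r}$ are represented on a Hilbert space $\mathcal H\neq0$. Suppose that for each $s$ and each $X\in\mathfrak g$ there are unitaries $V_s(t)$, tending strongly to $1$ as $t\to0$, such that*
$$V_s(t)\,\pi_r(f)\,V_s(t)^*=\begin{cases}\pi_r(f)& s<r,\\ \pi_r\big(f(\,\cdot\,e^{tX})\big)& s>r.\end{cases}$$
*Then $G$ is compact.*

*Proof.* Fix a unit vector, and let $\mu_r=\omega\circ\pi_r$, a probability measure on $G$. The family $\pi_r(f(\,\cdot\,e^{uX}))$ is located at $r$. Apply Corollary 1 to countable dense sets of $f$ and $X$. For some $r$, the measure $\mu_r$ is invariant under right translation by all these $e^X$, and hence by all of $G$. So $G$ has finite Haar measure. ∎

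A single flux component already gives a contradiction if $X$ generates a closed copy of $\mathbb R$, as a boost does in $\mathrm{SL}(2,\mathbb C)$. In Sections 3 and 4, $G$ is compact and nontrivial. We write $G'=[G,G]$ and $\mathfrak g=\mathfrak z\oplus\mathfrak s$, where $\mathfrak z$ is the center and $\mathfrak s$ is the Lie algebra of $G'$.

## 3 The Uniform Measure

In this section curves are piecewise smoothly immersed. A unital representation $\pi$ of $\mathrm{Fun}(\mathcal A)$ on $\mathcal H\ne0$ *admits fluxes* if, for every plaque $D$ and every $X\in\mathfrak g$, there are unitaries $V(t)$, tending strongly to $1$ as $t\to0$, with
$$V(t)\,\pi(F)\,V(t)^*=\pi(\theta(D,tX)F)$$
for all cylinder functions on families transverse to $D$. We impose no relations among different fluxes, and we ask nothing about curves that meet $D$ in a complicated way. We abbreviate $\omega(\pi(F))$ to $\omega(F)$.

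We use the following definitions and results from [BS, Lemma 1, Propositions 1 and 2, Theorem 2].

- A point in the range of a family is *regular* if it is not an endpoint or corner and the range is an embedded interval near it. Regular points form an open dense subset of the range.
- The curves of any family are products of the curves of a *web* with the same range, and their inverses. A web is a finite union of *tassels*, which meet only at endpoints.
- A tassel $T$ consists of curves $c_1,\dots,c_n$ leaving a common base point, parametrized so that $c_i(t)=c_j(t')$ implies $t=t'$.
- The *type* of a regular point $q$ of $T$ is the subgroup of $G^n$ consisting of the elements $\tau_q(g)$, $g\in G$, with entry $g$ for each curve through $q$ and $1$ for the others. Every type of $T$ occurs arbitrarily near its base.
- Let $G_T$ be the closed subgroup generated by the types. The holonomies of any connection along $T$ form an element of $G_T$. Under $\nu$, these elements are independent for the different tassels of a web, and each has the Haar distribution on its group.

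**Theorem 2.** *Let $\pi$ admit fluxes and let $\psi$ be any unit vector. Let $F$ be a cylinder function on a family $C$, and let $\phi_r$ be a smooth one-parameter group of automorphisms of $P$. Suppose that the vector field generating $\phi_r$ on $M$ fails to be tangent to $C$ at a dense set of regular points. Then*
$$\omega(\phi_rF)=\nu(F)$$
*for all but countably many $r\in\mathbb R$.*

We need a lemma. Given a regular point $q$, orient the interval through it and trivialize the fiber. The *insertion* $\iota(q,g)$ is the flux through a tiny plaque crossing the interval at $q$, with $e^{2X}=g$. It inserts $g^{\pm1}$ at each passage through $q$. The Lie algebra argument below is akin to those in [LT, F1].

**Lemma 1.** *Let $O$ be a dense set of regular points of a web. Given finitely many cylinder functions $F$ on the web and $\epsilon>0$, there is a convex combination $E$ of products of insertions at distinct points of $O$ such that $\|EF-\nu(F)\|_\infty\le\epsilon$ for each $F$.*

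*Proof.* Insertions on one tassel do not affect the others, so it suffices to treat a single tassel $T$. Regular points are dense in each of its curves. After discarding repeated curves, we may therefore assume that for any two curves some type involves exactly one of them.

We first show that if each type is conjugated by an arbitrary element of $G^n$, the resulting subgroups still generate a dense subgroup of $G_T$. Conjugation does not change the $\mathfrak z$-parts of their Lie algebras. So it is enough to show that the $\mathfrak s$-parts always generate all of $\mathfrak s^n$.

Let $\mathfrak h$ be the subalgebra they generate. It projects onto each factor. For $i\ne j$, its projection to the $i$th and $j$th factors contains $\mathfrak s\oplus0$ or $0\oplus\mathfrak s$, and so equals $\mathfrak s\oplus\mathfrak s$. Thus the elements of $\mathfrak h$ with vanishing $j$th entry have arbitrary $i$th entry. Take iterated brackets of such elements, one for each $j\ne i$. Since $[\mathfrak s,\mathfrak s]=\mathfrak s$, we find that $\mathfrak h$ contains the $i$th factor. Hence $\mathfrak h=\mathfrak s^n$.

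The type of a regular point is locally constant, and every type occurs near the base. We can therefore choose points $q_1,\dots,q_N$ of $O$ on $T$, with increasing parameter, that fall into $L$ consecutive rounds, each containing every type once. Inserting $g_i$ at $q_i$ changes the holonomy $h\in G_T$ into
$$h\cdot\big(k_N^{-1}\tau_{q_N}(g_N)k_N\big)\cdots\big(k_1^{-1}\tau_{q_1}(g_1)k_1\big).$$
Here $k_i\in G^n$ records the original holonomies from the base to $q_i$ along the curves through $q_i$.

Average over independent Haar-distributed $g_i$. In a nontrivial irreducible representation of $G_T$, each factor averages to an orthogonal projection. The projections in one round have no common nonzero fixed vector, so their product has norm less than $1$. By compactness of $G^n$, this bound is uniform in the $k_i$. By the Peter–Weyl theorem, the average of $F$ tends uniformly to its Haar integral as $L\to\infty$. Finally, approximate the Haar averages by finite ones. ∎

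*Proof of Theorem 2.* We may assume that $C$ is a web and $\|F\|_\infty\le1$. Let $O$ be the set of regular points where the vector field is not tangent to $C$, and let $q\in O$.

Near $q$ choose coordinates in which the range of $C$ is the $z$-axis and the vector field is $\partial/\partial y_1$. Choose a trivialization in which $\phi_r$ acts by translation. For small $r$, the family $\phi_rC$ meets a fixed small cube exactly in the line $y=(r,0,\dots,0)$. With respect to the fluxes through the plaques $\{z=0,\ y_1\le s\}$ in this cube, the operators
$$F_r(u)=\pi\big(\phi_r\,\iota(q,e^{2uX})F\big)$$
are located at $r$. By Corollary 1, for any given $g\in G$,
$$\omega(\phi_r\,\iota(q,g)F)=\omega(\phi_rF)\tag{2}$$
for all but countably many small $r$. The same argument applies to $\phi_{r_0}F$ for every $r_0$, so (2) holds for all but countably many real $r$.

Cutting the curves at $q$ leaves the other points of $O$ regular, so we can repeat this step. For $E$ as in Lemma 1 we get $\omega(\phi_rEF)=\omega(\phi_rF)$ outside a countable set. There $|\omega(\phi_rF)-\nu(F)|\le\epsilon$. Now let $\epsilon\to0$ along a sequence. ∎

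**Corollary 2.** *Let $\pi$ admit fluxes.*

*(a) If the generalized measure $\omega\circ\pi$ is invariant under a Lie group of automorphisms of $P$ acting transitively on $M$, then it is the uniform measure.*

*(b) The Hilbert space $\mathcal H$ is not separable.*

*(c) No smooth one-parameter group of automorphisms that moves a point of $M$ is implemented by a strongly continuous unitary group.*

*Proof.* (a) Given a family, choose a countable dense set of regular points. At each, the generators tangent to the family form a proper subspace of the Lie algebra. Apply Theorem 2 to a generator outside all these subspaces.

For (b) and (c), take a flow and a short arc transverse to it. Let $F$ be a nonconstant real function of the holonomy along the arc, so that $\nu(F^2)\ne\nu(F)^2$.

If $\mathcal H$ were separable, Theorem 2 applied to a dense sequence of unit vectors would give an $r$ with $\pi(\phi_rF)=\nu(F)1$ and $\pi(\phi_rF^2)=\nu(F^2)1$. This is impossible for a homomorphism.

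If the flow were continuously implemented, every $\omega(\phi_rF)$ and $\omega(\phi_rF^2)$ would be continuous in $r$. The same two equations would then hold for all $r$. ∎

The hypothesis of this section is not vacuous. By Lemma 1, applied to $F$ and $\theta(D,X)F$ with insertions away from $D$, each flux preserves $\nu$. It therefore gives a strongly continuous unitary group on the closure $\mathcal H_D\subset L^2(\mathcal A,\nu)$ of the transverse cylinder functions. The von Neumann algebra of these functions acts faithfully and normally on both $\mathcal H_D$ and $L^2(\mathcal A,\nu)$, so sufficiently large multiples of the two actions are equivalent. Thus a multiple of $L^2(\mathcal A,\nu)$ admits fluxes.

## 4 Representations

To describe the flux operators as well as the holonomies, we need a setting in which every flux acts on every curve. So let $M$ be real-analytic, with a fixed countable atlas, and let $P=M\times G$. Triviality is automatic for $M=\mathbb R^d$, and for $\mathrm{SU}(2)$ over a 3-manifold.

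An *arc* is a compact oriented analytically embedded interval, and a *graph* is a finite set of arcs meeting only at endpoints. The spectrum $\overline{\mathcal A}$ of the algebra of analytic cylinder functions consists of all assignments of elements of $G$ to arcs that respect subdivision and reversal. Under $\nu$, the holonomies along the edges of a graph are independent and Haar distributed [AL, B]. A *spin network function* is a product of matrix elements of irreducible unitary representations, one for each edge of a graph. We do not require it to be gauge-invariant.

The relation of sharing a subarc, in either orientation, generates an equivalence relation on arcs. We call its classes *lines*. A line is a maximal immersed analytic curve, and is covered by countably many arcs. Arcs in different lines satisfy no relations. So for any set $\Gamma$ of lines, with complement $\Gamma^c$,
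$$\overline{\mathcal A}=\overline{\mathcal A}_{\Gamma^c}\times\overline{\mathcal A}_\Gamma,$$
and $\nu$ is a product measure.

A *germ* is a class of arcs with a common initial subarc. Consider functions $\gamma$ from germs to $G$ such that each arc contains only finitely many germs, in either direction, with $\gamma\ne1$. They form a group under pointwise multiplication. Such a $\gamma$ acts on cylinder functions by
$$h_c\mapsto\gamma(c^{-1})^{-1}\,h_c\,\gamma(c).$$
Here $\gamma(c)$ is the value on the initial germ of $c$, and arcs are first cut so that $\gamma=1$ on their germs at interior points. This action preserves $\nu$ and respects the product decomposition. At an interior point where the forward and backward germs have values $g_+$ and $g_-$, it inserts $g_+g_-^{-1}$.

A *face* is a subset $S$ of a co-oriented $C^1$ hypersurface with two properties. Every germ based in $S$ either stays in the hypersurface or leaves it strictly to one side. Every arc contains only finitely many germs of the latter kind. Compact semianalytic pieces of hypersurfaces are examples. Put $\kappa_S=\pm1$ on germs leaving $S$ to the positive or negative side, and $\kappa_S=0$ on all other germs. For a smearing function $f\colon S\to\mathfrak g$, the flux is
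$$\theta(S,f)=\exp(\kappa_Sf).$$

Let $\mathcal F$ be the group generated by any collection of fluxes satisfying this condition:

(∗) *The collection includes $\theta(S,X)$, for all constant $X\in\mathfrak g$, whenever $S$ is a plaque in a coordinate hyperplane of the atlas or is the face of a member of the collection.*

A *regular representation* consists of a unital representation $\pi$ of $C(\overline{\mathcal A})$ and a unitary representation $U$ of $\mathcal F$ on the same Hilbert space, such that
$$U(\gamma)\pi(F)U(\gamma)^*=\pi(\gamma F)$$
and $t\mapsto U(\theta(S,tX))$ is strongly continuous for the fluxes in (∗). This is the Weyl form of the commutation relations, as in [F2]. We define regular representations *on $\Gamma$* in the same way, using $C(\overline{\mathcal A}_\Gamma)$. The *standard* one acts on $L^2(\overline{\mathcal A}_\Gamma,\nu)$ by multiplication and substitution.

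**Theorem 3.** *Let $(\pi,U)$ be a regular representation with a cyclic unit vector $\psi$. There are a countable set $\Gamma$ of lines and a regular representation $(\pi_{\mathcal K},U_{\mathcal K})$ on $\Gamma$, with Hilbert space $\mathcal K$, such that*
$$\mathcal H\cong L^2(\overline{\mathcal A}_{\Gamma^c},\nu)\otimes\mathcal K.$$
*Under this isomorphism $\psi$ lies in $1\otimes\mathcal K$, and*
$$\pi(F_1F_2)=F_1\otimes\pi_{\mathcal K}(F_2),\qquad U(\gamma)=\gamma\otimes U_{\mathcal K}(\gamma)$$
*for all $F_1\in C(\overline{\mathcal A}_{\Gamma^c})$, $F_2\in C(\overline{\mathcal A}_\Gamma)$ and $\gamma\in\mathcal F$.*

Conversely, every such tensor product is a regular representation. Every regular representation is a direct sum of cyclic ones.

Call a line *excited* if $\omega(\pi(T)U(\gamma))\ne0$ for some $\gamma\in\mathcal F$ and some spin network function $T$ that carries a nontrivial representation on an edge in this line. The heart of the theorem is:

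**Proposition 2.** *For any unit vector in a regular representation, only countably many lines are excited.*

Corollary 1 does not give this directly, since the fluxes through our plaques need not commute with $\gamma$. We will first modify them so that they do, using the next lemma.

**Lemma 2.** *Let $H$ be a connected semisimple Lie group and $X_1,\dots,X_p$ a basis of its Lie algebra. Let $K=\{0,\pm1\}^{m+1}\setminus\{0\}$, with coordinate functions $\kappa_0,\dots,\kappa_m$. The elements $\exp(t\kappa_iX_a)$ generate $H^K$. Moreover there is $N$ such that, for every $\delta>0$, the products of $N$ of them with $|t|\le\delta$ cover a neighborhood of the identity.*

*Proof.* A semisimple Lie algebra equals its commutator algebra. So the Lie algebra generated by the $\kappa_iX_a$ contains every nonconstant monomial in the $\kappa_i$ times every $X_a$. These monomials span all functions on $K$. The lemma now follows from the local form of Chow's theorem [M, Chapter 2]: if finitely many vector fields are bracket-generating, then compositions of a bounded number of their flows, for arbitrarily short times, cover a neighborhood of a given point. ∎

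*Proof of Proposition 2.* Suppose that uncountably many lines are excited.

**(i) Making the data uniform.** For each excited line $\ell$ choose $T$ and $\gamma$ as in the definition. Write $\gamma$ as a product of fluxes with faces $S_1,\dots,S_m$. Let $\rho$ be the nontrivial representation on the chosen edge in $\ell$.

Choose a subarc $e$ of this edge on whose germs all the $\kappa_{S_i}$ vanish. We may arrange that the graph of $T$ meets some closed rational coordinate box $Q$ exactly in $e$. After permuting coordinates, we may also arrange that $e$ has the form $y=u_\ell(z)$ and runs from the bottom of $Q$ to its top, avoiding the sides. Orient $e$ upward, replacing $\rho$ by its dual if necessary.

Put $H_{ab}=\pi(\rho(h_e)_{ab})$. Then $\pi(T)=\sum_{a,b}\pi(T_{ab})H_{ab}$, where the $T_{ab}$ depend only on the rest of the graph. Also $U(\gamma)$ commutes with $H_{ab}$. So for some $a,b$ and some rational $\epsilon>0$,
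$$|\omega(YH_{ab})|>\epsilon,\tag{3}$$
where $Y$ is a multiple of $\pi(T_{ab})U(\gamma)$ with $\|Y\|\le1$.

Pass to an uncountable set of lines for which $Q,\rho,a,b,m,\epsilon$ and the permutation of coordinates are the same. Take $N$ from Lemma 2 with $H=G'$ (take $N=1$ if $G'$ is trivial). Call a face $S$ *$\delta$-small* if
$$\|U(\theta(S,tX_j))\psi-\psi\|\le\frac{\epsilon}{4N}\qquad\text{for }|t|\le\delta,\ 1\le j\le p.$$
Passing to an uncountable subset again, we may assume that all the $S_i$ are $\delta$-small for a single $\delta>0$.

The analytic functions $u_\ell$ are distinct, and there are uncountably many. So there is a nonempty countable set $\Lambda$ of these lines whose functions have no isolated point in the sup norm. For all but countably many heights $z$, the points $u_\ell(z)$, $\ell\in\Lambda$, are distinct. They then form a set without isolated points, whose closure is uncountable. Hence for some $j$ the closure $C_z$ of the set of their $y_j$-coordinates is uncountable.

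From now on we use only such heights, in the interior of $Q$. Let $D_{z,s}$ be the part of $Q$ at height $z$ with $y_j\le s$.

**(ii) The case $\dim\rho=1$.** Choose $X\in\mathfrak z$ with $\rho(e^{2X})=-1$, and fix a height $z$. The fluxes $\theta(D_{z,s},tX)$ are central in $\mathcal F$ and fix $T_{ab}$, so they commute with $Y$. For each $\ell\in\Lambda$, the family $\rho(e^{2uX})YH_{ab}$ is therefore located at the $y_j$-coordinate of $u_\ell(z)$. By (3) and Corollary 1, $C_z$ is countable, a contradiction.

We may thus assume that $\dim\rho>1$. Then $\rho$ is irreducible on $G'$.

**(iii) Finding one line that crosses many good strips.** For each height $z$ there is a $\delta(z)>0$ such that $D_{z,s}$ is $\delta(z)$-small for uncountably many $s\in C_z$. Decrease $\delta$ so that $\delta\le\delta(z)$ for uncountably many $z$, and keep only these heights.

Choose $g\in G'$ with $\rho(g)$ not scalar. Take it so close to $1$ that any function $K\to\{1,g\}$ lies in the neighborhood given by Lemma 2 for this $\delta$. Choose $X_0\in\mathfrak g$ such that $\rho(e^{2X_0})$ does not commute with $\rho(g)$. Set
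$$g_\pm=e^{\pm X_0}g\,e^{\mp X_0},\qquad k=g_+g_-^{-1},\qquad\lambda=\frac{\operatorname{tr}\rho(k)}{\dim\rho}.$$
Then $\rho(k)\ne1$, so $\lambda\ne1$. By Schur's lemma, the matrix-valued function
$$f(x)=\rho(x^{-1}kx)-\lambda$$
on $G$ has Haar integral zero. Its entries are bounded by $2$.

Let $n$ be a large integer. None of the choices so far depends on it. Choose a finite list $\mathcal X$ in $\mathfrak g$ such that, for all $x,x'\in G$, each entry of the average of $f(xe^{2X}x')$ over $X\in\mathcal X$ is at most $1/n$ in absolute value.

At each height apply Proposition 1 to the unitaries $U(\theta(D_{z,s},tX))$, where $X\in\mathcal X\cup\{X_0\}$ and $s$ ranges over the $\delta$-small values in $C_z$. We obtain $s<s'$, and hence a strip
$$R_z=D_{z,s'}\setminus D_{z,s}.$$
Since a point of $C_z$ lies between $s$ and $s'$, the arc $e$ of some line of $\Lambda$ crosses this strip.

Write $\Theta_{z,X}$ for conjugation by $U(\theta(R_z,X))$. Let $B$ be an operator commuting with the constant fluxes through $D_{z,r}\setminus R_z$, for all $r\le s$ and all $r\ge s'$. Then $\Theta_{z,uX}(B)$ satisfies (1), so
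$$|\omega(\Theta_{z,X}B)-\omega(B)|\le\|B\|/n\qquad\text{for }X\in\mathcal X\cup\{X_0\}.\tag{4}$$

There are uncountably many heights and only countably many lines in $\Lambda$. So one line crosses the strips at infinitely many heights. Fix this line, with its $e$, $Y$ and $S_i$, and choose such heights
$$z_1<z_1'<z_2<z_2'<\cdots<z_n.$$

**(iv) Fluxes that commute with $Y$.** For $g_1,g_2\in G'$, define $\sigma_i(g_1,g_2)$ according to the value of $(\kappa_{R_{z_i}},\kappa_{S_1},\dots,\kappa_{S_m})$ on a germ. It equals $g_1$ where this value is $(1,0,\dots,0)$, equals $g_2$ where it is $(-1,0,\dots,0)$, and equals $1$ elsewhere. By Lemma 2 it belongs to $\mathcal F$.

Its support is disjoint from that of $\gamma$, and it fixes $T_{ab}$. So the operators
$$U_i=U(\sigma_i(g,g)),\qquad U_i'=U(\sigma_i(g_+,g_-))=\Theta_{z_i,X_0}(U_i)$$
commute with $Y$. On $e$ the first inserts $gg^{-1}=1$, so $U_i$ also commutes with $H_{ab}$. The second inserts $k$.

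The element $\sigma_i(g,g)$ is a product of $N$ fluxes with parameters at most $\delta$. Each is a flux through a $\delta$-small face, or a quotient of two such fluxes. Hence
$$\|U_i\psi-\psi\|\le\epsilon/2.\tag{5}$$

At each of our chosen heights, (4) applies to the whole $*$-algebra generated by the $U_i$, the $U_i'$, and the functions of holonomies along subarcs of $e$. Indeed, at such a height these involve only germs based in the strip.

**(v) Two orthogonality estimates.** Let a bar denote the average over $1\le i\le n$. Let $\approx$ denote equality up to $O(n^{-1/2})$, with a constant depending only on $\dim\rho$.

For $i\ne j$, the operator $U_j'-U_j$ is fixed by $\Theta_{z_i,X_0}$. Applying (4) to $B=(U_j'-U_j)^*U_i$ gives
$$|\langle(U_j'-U_j)\psi,\,(U_i'-U_i)\psi\rangle|\le2/n.$$
The same argument applies to the adjoints. Therefore
$$\overline{U'}\psi\approx\overline U\psi,\qquad\overline{U'}^{\,*}\psi\approx\overline U^{\,*}\psi.\tag{6}$$

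Next let $h_i$ be the holonomy along $e$ from the bottom of $Q$ to height $z_i$. Inserting $k$ there changes $\rho(h_e)$ into $\rho(h_e)\rho(h_i^{-1}kh_i)$. Thus
$$U_i'H_{ab}=\lambda H_{ab}U_i'+\sum_cH_{ac}\,\pi(f_{cb}(h_i))\,U_i'.\tag{7}$$
Fix $c$ and put $v_i=\pi(f_{cb}(h_i))U_i'\psi$. For $j<i$ we have $\langle v_j,v_i\rangle=\omega(B)$, where
$$B=U_j'^{\,*}\,\pi(f_{cb}(h_j))^*\,\pi(f_{cb}(h_i))\,U_i'.$$

The flux at the intermediate height $z_j'$ fixes $U_j'$, $U_i'$ and $h_j$, and it inserts $e^{2X}$ in $h_i$. By the choice of $\mathcal X$, the average of $\Theta_{z_j',X}B$ over $X\in\mathcal X$ has norm at most $2/n$. By (4), $|\langle v_j,v_i\rangle|\le6/n$. So $\overline v\approx0$, and (7) gives
$$\overline{U'}H_{ab}\psi\approx\lambda H_{ab}\overline{U'}\psi.\tag{8}$$

**(vi) The contradiction.** We compute $\omega(Y\overline{U'}H_{ab})$ in two ways. By (8) and the first half of (6),
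$$\omega(Y\overline{U'}H_{ab})\approx\lambda\,\omega(YH_{ab}\overline U).$$
By the commutation properties in (iv) and the second half of (6),
$$\omega(Y\overline{U'}H_{ab})=\omega(\overline{U'}YH_{ab})\approx\omega(\overline UYH_{ab})=\omega(YH_{ab}\overline U).$$
But $|\omega(YH_{ab}\overline U)|\ge\epsilon/2$ by (3) and (5). Thus $|1-\lambda|\,\epsilon=O(n^{-1/2})$, which is false for large $n$. ∎

*Proof of Theorem 3.* Let $\Gamma$ be the set of excited lines. Expanding in spin network functions gives
$$\omega(\pi(F_1F_2)U(\gamma))=\nu(F_1)\,\omega(\pi(F_2)U(\gamma))\tag{9}$$
for $F_1\in C(\overline{\mathcal A}_{\Gamma^c})$ and $F_2\in C(\overline{\mathcal A}_\Gamma)$.

Let $\mathcal K$ be the closed span of the vectors $\pi(F_2)U(\gamma)\psi$. It carries a regular representation on $\Gamma$. Since $\mathcal F$ preserves $\nu$ and the product decomposition, (9) implies
$$\langle\xi',\pi(F_1)\xi\rangle=\nu(F_1)\langle\xi',\xi\rangle\qquad\text{for all }\xi,\xi'\in\mathcal K.$$
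So $F_1\otimes\xi\mapsto\pi(F_1)\xi$ extends to an isometry from $L^2(\overline{\mathcal A}_{\Gamma^c},\nu)\otimes\mathcal K$ into $\mathcal H$. It is onto because $\psi$ is cyclic. The covariance relation shows that it intertwines the operators as claimed. ∎

Call a state *homogeneous* if the numbers $\omega(\pi(F)U(\gamma))$ are invariant under some group of automorphisms of $P$ that normalizes $\mathcal F$ and acts transitively on $M$ by analytic diffeomorphisms.

**Corollary 3.** *A regular representation generated by a homogeneous state is $L^2(\overline{\mathcal A},\nu)\otimes\mathcal K$. All holonomies act on the first factor, and $\mathcal K$ is a unitary representation of $\mathcal F$. In particular,*
$$\omega(\pi(F)U(\gamma))=\nu(F)\,\omega(U(\gamma)).$$

*Proof.* The union of the excited lines is invariant under the group. It is a countable union of arcs, so it is not all of $M$. By transitivity it is empty. ∎

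Thus the only freedom in a homogeneous vacuum is a background electric field that commutes with all holonomies. This freedom is real: for abelian $G$, characters of $\mathcal F$ give the classical backgrounds of Koslowski and Sahlmann [KS]. We do not attempt to classify the representations $\mathcal K$.

The set $\Gamma$ cannot be dropped from Theorem 3 either. On $\mathbb R^d$, with compact faces, take an infinite locally finite family of disjoint circles. Give the holonomy of each circle the same smooth, positive, nonconstant density. A flux affects only finitely many of these factors, so we obtain a regular representation, as in [TW]. By Kakutani's theorem its measure is singular with respect to $\nu$.

## 5 Smearing Functions

Our proofs use constant smearing functions on surfaces with edges. In [LOST] the smearing functions have compact support in the interior of the surface. We call such fluxes *soft*. For semisimple groups, including $\mathrm{SU}(2)$ and $\mathrm{SL}(2,\mathbb C)$, this restriction changes nothing.

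Let $\Sigma$ be a graph $z=w(y)$, and let $S$ be its part over a closed box. Let $b(y)\ge0$ vanish exactly on this box, and let $\Sigma_\pm$ be the graphs $z=w\pm b$. Let $\chi$ be a cutoff function equal to $1$ near $S$. In the smooth context we take these data smooth and consider only germs transverse to the graphs. In the analytic context we take them semianalytic, of any fixed finite order of differentiability.

**Proposition 3.** *Let $G$ be connected and semisimple, and let $X_1,\dots,X_p$ be a basis of $\mathfrak g$. There is $N$ with the following property. For every $\delta>0$ and all sufficiently small $X$, the flux $\theta(S,X)$ is a product of at most $N$ soft fluxes $\theta(\Sigma',t\chi X_a)$, with $\Sigma'\in\{\Sigma,\Sigma_+,\Sigma_-\}$ and $|t|\le\delta$.*

*Proof.* Let $g,g'$ be near $1$. By Lemma 2 with $m=0$, there is a product $P(g)$ of boundedly many small soft fluxes through $\Sigma$ with the following effect wherever $\chi=1$. It equals $g$ on germs leaving $\Sigma$ upward, and $1$ on all other germs. Let $P_-(g')$ be the corresponding product for $\Sigma_-$.

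The commutator of $P(g)$ and $P_-(g')$ is supported on germs based in $\Sigma\cap\Sigma_-=S$. A germ there that leaves $\Sigma$ upward also leaves $\Sigma_-$ upward. So the commutator equals $[g,g']$ on germs leaving $S$ upward, and $1$ on all others.

Since $[\mathfrak g,\mathfrak g]=\mathfrak g$, every element sufficiently near $1$ is a product of boundedly many commutators of elements near $1$. We can thus produce $e^X$ on the upward germs. Using $\Sigma_+$, we produce $e^{-X}$ on the downward germs in the same way. ∎

**Corollary 4.** *For semisimple $G$, Theorems 1–3 and Corollaries 2 and 3 hold for representations of the holonomies in which only the soft fluxes through smooth hypersurfaces (in Section 4, semianalytic hypersurfaces) are assumed to be implemented by strongly continuous unitary groups.*

*Proof.* Proposition 3 supplies unitaries that implement $\theta(D,tX)$ and tend strongly to $1$ as $t\to0$. For larger $t$ we take their powers. The proofs of Theorems 1 and 2 apply them only to curves that are vertical near $D$, and such curves are transverse to all three graphs.

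For Theorem 3, let $\mathcal F$ be generated by the soft fluxes. A partition of unity factors each of them into fluxes with faces $S$ as above. By Proposition 3, $\mathcal F$ contains the constant fluxes through these faces and through all plaques, and $U$ is strongly continuous on their one-parameter groups. So (∗) holds and the representation is regular. ∎
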